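\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eRHL}{\textsf{eRHL}}
\newcommand{\pRHL}{\textsf{pRHL}}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\Dist}{\mathsf{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pre}[1]{\mathsf{wp}_{#1}}
\newcommand{\lt}{\langle1\rangle}
\newcommand{\rt}{\langle2\rangle}
\newcommand{\J}[4]{\{#1\}\;#2\sim#3\;\{#4\}}
\newcommand{\Skip}{\mathsf{skip}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\samp}{\xleftarrow{\$}}
\newcommand{\If}[3]{\mathsf{if}\;#1\;\mathsf{then}\;#2\;\mathsf{else}\;#3}
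\newcommand{\While}[2]{\mathsf{while}\;#1\;\mathsf{do}\;#2}
\newcommand{\Rule}[3]{\dfrac{#2}{#3}\;\textsc{#1}}

\title{A short proof of soundness and completeness for\\
quantitative probabilistic relational Hoare logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \eRHL{} of Avanzini, Barthe, Davoli and Gr\'egoire relates two
probabilistic programs through a coupling of their outputs. Its main theorem
says that the logic is sound, and that it is complete for almost surely
terminating programs when the post-expectation splits into a left and a right
part. We give a short proof whose only imported result, beyond monotone
convergence, is the Hahn--Banach theorem. One lemma shows that a judgment is
valid exactly when the weakest pre-expectations of the two programs preserve a
family of linear inequalities. After that, no coupling has to be composed, cut
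down or passed to a limit, and Strassen's theorem is a corollary. The argument
also covers recursive procedures. As a by-product, the core logic, with no
added rule, is complete for all post-expectations on almost surely terminating
programs.
\end{abstract}

\section{Introduction}

The \emph{expectation based relational Hoare logic} \eRHL~\cite{erhl} is a
quantitative extension of the coupling logic \pRHL~\cite{prhl}. A judgment
\[
  Z:\J{\phi}{C}{D}{\psi}
\]
involves two probabilistic programs $C,D$ and two assertions $\phi,\psi$. The
assertions map a logical variable $z\in Z$ and a pair of memories to
$[0,\infty]$. The judgment is valid if, for all inputs, the two outputs can be
coupled so that the expectation of $\psi$ is at most the initial value of
$\phi$.

The main theorem of~\cite[\S4.4]{erhl} states that derivability and validity
coincide for almost surely terminating (AST) programs and post-expectations
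that split into a left and a right part. Both are then equivalent to an
inequality between unary expectations. Completeness for \pRHL{} validity,
program equivalence, statistical distance and differential privacy is deduced
from this.

Most of the work in the proof goes into soundness. Validity is an existential
statement, so each rule has to turn witnesses for its premises into a witness
for its conclusion. For loops and recursion this involves limits of couplings
whose marginals vary and have different masses.

\paragraph{Contributions}
We prove the theorem by making validity a universal statement before looking at
any rule. Call $(f,g,r)$ a \emph{test} of $\psi$ if $0\le f,g\le r<\infty$ and
\[
  f(m_1)+g(m_2)\le r+\psi(m_1,m_2)\quad\text{for all }m_1,m_2 .
\]
A judgment is valid if and only if the weakest pre-expectation transformers of
$C$ and $D$ send tests of $\psi$ to tests of $\phi$, whether or not the programs
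terminate. The rule for sequencing now amounts to composing two maps. The rules
for loops and recursion amount to the fact that an inequality survives an
increasing limit. We obtain:
\begin{itemize}
\item[-] \emph{The main theorem.} Soundness holds for all programs and all core
  rules (Theorem~\ref{t:sound}), and the three-way equivalence holds as stated
  in~\cite{erhl} (Theorem~\ref{t:main}).
\item[-] \emph{Procedures.} Both statements extend to mutual recursion
  (Theorem~\ref{t:proc}).
\item[-] \emph{Arbitrary post-expectations.} Every valid judgment on AST
  programs of the core language is derivable (Theorem~\ref{t:full}).
\end{itemize}
The proof of the main theorem consists of Section~\ref{s:couplings},
Lemma~\ref{l:char} and Section~\ref{s:main}.

\paragraph{Comparison with~\cite{erhl}}
The original soundness proof uses six facts about couplings: (i) a composition
of $\star$-couplings, (ii) the existence of convergent subsequences of
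couplings, (iii) a Fatou lemma for varying measures, (iv) attainment of the
optimal cost, (v) Strassen's theorem and, for recursion, (vi) a way of cutting
a coupling down to smaller marginals. Items (ii)--(v) are quoted there without
proof, (ii) and (iv) from~\cite{rpe}. We replace all six by
Lemma~\ref{l:dual}, which we prove in full, and we recover (v) from it in a few
lines. The completeness half was already simple, and there we keep the route
of~\cite{erhl} through one-sided judgments.

\paragraph{Comparison with~\cite{qotl,infdim}}
Barthe, Gao, Wang and Zhou~\cite{qotl} brought Kantorovich duality to this
subject. They use it to pass from general to split post-conditions, and state
completeness of \eRHL{} for AST programs and bounded post-expectations
\cite[Proposition~IX.2]{qotl}. Barthe et al.~\cite[\S2]{infdim} treat unbounded
post-expectations in a three-rule logic for AST programs. In their short proof,
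the duality theorem is quoted and adopted as a rule, and weakest
pre-expectations are given by an axiom. For the one- and two-sided rules they
refer to~\cite{erhl}. We use duality for the soundness of those rules, which
requires a form that is valid for sub-distributions and monotone in them. That
form is also what allows Theorem~\ref{t:full} to be proved within the original
rules.

\paragraph{Organization of paper}
Section~\ref{s:language} fixes the language. Section~\ref{s:couplings} proves
the duality lemma. Section~\ref{s:logic} recalls the logic and proves the main
theorem. Section~\ref{s:app} draws consequences, and Section~\ref{s:ext} adds
procedures, with the proof in the appendix. Sections~\ref{s:related}
and~\ref{s:conclusion} discuss related work and conclude.

\section{Language}\label{s:language}

\paragraph{Syntax}
We use the language of~\cite{erhl}, with expressions $e$, Boolean expressions
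$b$ and sampling expressions $s$:
\[
  C,D ::= \Skip \mid x\gets e \mid x\samp s \mid C;D \mid \If bCD \mid \While bC .
\]

\paragraph{Denotational semantics}
Let $\Dist(X)$ be the set of \emph{sub-distributions} on $X$, that is, of maps
$d:X\to[0,1]$ of total mass at most $1$. Those of mass $1$ are \emph{full}. We
write $\E_d f=\sum_a d(a)f(a)$, with $0\cdot\infty=0$. A memory $m\in\Mem$ maps
variables to values. A sampling expression denotes a full distribution
$\sem s_m$, and a statement denotes $\sem C_m\in\Dist(\Mem)$. It is convenient
to describe the latter by its \emph{weakest pre-expectation}
$\pre C f(m)=\E_{\sem C_m}f$, for $f:\Mem\to[0,\infty]$:
\begin{gather*}
  \pre{\Skip}f=f,\qquad
  \pre{x\gets e}f(m)=f(m[x\mapsto\sem e_m]),\qquad
  \pre{x\samp s}f(m)=\E_{v\sim\sem s_m}f(m[x\mapsto v]),\\
  \pre{C;D}f=\pre C(\pre Df),\qquad
  \pre{\If bCD}f=\one_b\cdot\pre Cf+\one_{\neg b}\cdot\pre Df .
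\end{gather*}
For $W=\While bC$, the function $\pre Wf$ is the limit of the increasing
sequence
\begin{equation}\label{e:loop}
  f_0=0,\qquad f_{n+1}=\one_b\cdot\pre Cf_n+\one_{\neg b}\cdot f .
\end{equation}
By monotone convergence, $\pre Wf$ equals $\pre C(\pre Wf)$ where $b$ holds and
$f$ elsewhere. Every $\pre C$ maps $[0,r]$-valued functions to $[0,r]$-valued
functions.

\paragraph{Almost sure termination}
The statement $C$ is \emph{AST} if $\sem C_m$ is full for all $m$.

\section{Couplings}\label{s:couplings}

A \emph{coupling} of two full distributions is a joint distribution having them
as marginals. Let $X^\star=X\uplus\{\star\}$. Extend $d\in\Dist(X)$ to a full
distribution $d^\star$ by putting the missing mass on $\star$. Extend
$\psi:X\times X\to[0,\infty]$ to $\psi^\star$ by the value $0$ on pairs that
contain $\star$. For a function $f$ of one argument, $f\lt$ and $f\rt$ denote
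$f$ applied to the first and to the second component of a pair.

\begin{definition}[$\star$-coupling]
A \emph{$\star$-coupling} of $d_1,d_2\in\Dist(X)$ is a coupling $\mu$ of
$d_1^\star$ and $d_2^\star$. Its \emph{$\psi$-cost} is $\E_\mu\psi^\star$. The
infimum of the $\psi$-costs of all $\star$-couplings is written
$\psi^\sharp(d_1,d_2)$.
\end{definition}

If $d_1$ and $d_2$ are full, their $\star$-couplings are just their couplings.

\begin{definition}[Test]
A \emph{test} of $\psi$ is a triple $(f,g,r)$ with $r\in[0,\infty)$,
$f,g:X\to[0,r]$ and $f\lt+g\rt\le r+\psi$.
\end{definition}

The upper bound $f,g\le r$ accounts for non-termination. The lower bound
$f,g\ge0$ makes condition~(3) below monotone in $d_1$ and $d_2$. We use the
Hahn--Banach theorem in its basic form: if a real-valued function $p$ on a real
vector space is subadditive and positively homogeneous, then some linear
functional $L$ satisfies $L\le p$.

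\begin{lemma}[Duality]\label{l:dual}
For $d_1,d_2\in\Dist(X)$, $\psi:X\times X\to[0,\infty]$ and $k\in[0,\infty]$,
the following are equivalent:
\begin{enumerate}
\item[(1)] some $\star$-coupling of $d_1$ and $d_2$ has $\psi$-cost at most $k$;
\item[(2)] $\psi^\sharp(d_1,d_2)\le k$;
\item[(3)] $\E_{d_1}f+\E_{d_2}g\le r+k$ for every test $(f,g,r)$ of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2). For (2)$\Rightarrow$(3), extend $f$ and $g$ by $0$ at
$\star$. As $f,g\le r$, we have $f\lt+g\rt\le r+\psi^\star$ everywhere, and we
integrate this against any $\star$-coupling.

Assume (3). If $k=\infty$, take $d_1^\star\times d_2^\star$. Otherwise define,
for bounded $h:X^\star\times X^\star\to\mathbb R$,
\[
  p(h)=\inf\bigl\{\E_{d_1^\star}u+\E_{d_2^\star}v+tk \;:\;
        h\le u\lt+v\rt+t\psi^\star\bigr\},
\]
where $t>0$ and $u,v:X^\star\to\mathbb R$ are bounded.

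We first check that $p(0)\ge0$. Let $0\le u\lt+v\rt+t\psi^\star$. By scaling we
may take $t=1$. Put $r=u(\star)+v(\star)$, $f=(u(\star)-u)^+$ and
$g=(v(\star)-v)^+$. Given $a,b\in X^\star$, choose $a'\in\{a,\star\}$ and
$b'\in\{b,\star\}$ with $f(a)=u(\star)-u(a')$ and $g(b)=v(\star)-v(b')$. Then
\[
  f(a)+g(b)=r-u(a')-v(b')\le r+\psi^\star(a',b')\le r+\psi^\star(a,b).
\]
Taking $a$ or $b$ to be $\star$ gives $f,g\le r$, so $(f,g,r)$ restricts to a
test. By (3),
$r-\E_{d_1^\star}u-\E_{d_2^\star}v\le\E_{d_1}f+\E_{d_2}g\le r+k$, as required.

Shifting $u$ by constants and letting $t\to0$ now gives
$\inf h\le p(h)\le\sup h$. Triples $(u,v,t)$ can be added and scaled, so $p$ is
subadditive and positively homogeneous. Take a linear $L\le p$. From the choices
$t\to0$ and $(u,v,t)=(0,0,1)$ we get
\begin{equation}\label{e:L}
  h\le u\lt+v\rt\ \Longrightarrow\ L(h)\le\E_{d_1^\star}u+\E_{d_2^\star}v,
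  \qquad\qquad
  h\le\psi^\star\ \Longrightarrow\ L(h)\le k .
\end{equation}
Set $\mu(a,b)=L(\one_{\{(a,b)\}})$. Apply the first implication to
$-\one_{\{(a,b)\}}\le0$ to see that $\mu\ge0$. For finite
$A,B\subseteq X^\star$, apply it to the inequalities
$\one_A\lt+\one_B\rt-1\le\one_{A\times B}\le\min(\one_A\lt,\one_B\rt)$, the
left one after a change of sign. This gives
\[
  d_1^\star(A)+d_2^\star(B)-1\ \le\ \mu(A\times B)\ \le\
  \min\bigl(d_1^\star(A),d_2^\star(B)\bigr).
\]
So the marginals of $\mu$ are at most $d_1^\star$ and $d_2^\star$, while its mass
is at least $1$. Hence $\mu$ is a $\star$-coupling. Finally, $\E_\mu h=L(h)\le k$
for every finitely supported real $h$ with $0\le h\le\psi^\star$, and therefore
$\E_\mu\psi^\star\le k$.
\end{proof}

A test can be sliced into sets. For $0<t<r$ let $A_t=\{f>t\}$ and
$B_t=\{g>r-t\}$. Since $f=\int_0^r\one_{A_t}\,dt$ and
$g=\int_0^r\one_{B_t}\,dt$,
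\begin{equation}\label{e:slice}
  \E_{d_1}f+\E_{d_2}g-r=\int_0^r\bigl(d_1(A_t)+d_2(B_t)-1\bigr)\,dt .
\end{equation}
This yields Strassen's theorem~\cite{strassen}. We write $R(M)$ for the image of
a set $M$ under a relation $R$, and $S^c$ for the complement of $S$.

\begin{proposition}[Strassen's theorem with deficiency]\label{p:strassen}
Let $d_1,d_2\in\Dist(X)$, $R\subseteq X\times X$ and $k\in[0,\infty]$. Some
$\star$-coupling of $d_1$ and $d_2$ has $\one_{R^c}$-cost at most $k$ if and
only if $d_1(M)+d_2(R(M)^c)\le1+k$ for all $M\subseteq X$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{l:dual}. The condition is necessary because
$(\one_M,\one_{R(M)^c},1)$ is a test of $\one_{R^c}$. Conversely, let $(f,g,r)$
be any test of $\one_{R^c}$. On $A_t\times B_t$ we have $f\lt+g\rt>r$, so this
rectangle misses $R$. Thus $B_t\subseteq R(A_t)^c$, and the integrand in
\eqref{e:slice} is at most $k$. It is at most $0$ unless both sets are
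non-empty, which requires $r-\sup g<t<\sup f$. This interval has length at most
$1$, because $f\lt+g\rt\le r+1$. So the integral is at most $k$.
\end{proof}

\section{Expectation based relational Hoare logic}\label{s:logic}

\paragraph{Judgments}
Assertions are maps $Z\to\Mem\times\Mem\to[0,\infty]$, where the type $Z$ of
logical variables is non-empty. We omit $Z$ when it plays no role. The guarded
assertion $b\mid\phi$ equals $\phi$ where $b$ holds and $\infty$ elsewhere.

\begin{definition}[Validity]
We write $\models Z:\J\phi CD\psi$ if, for all $z,m_1,m_2$, some
$\star$-coupling of $\sem C_{m_1}$ and $\sem D_{m_2}$ has $\psi z$-cost at most
$\phi\,z\,(m_1,m_2)$. Such a $\star$-coupling is a \emph{witness}.
\end{definition}

Lemma~\ref{l:dual}, with $k=\phi\,z\,(m_1,m_2)$, immediately gives:

\begin{lemma}\label{l:char}
The following are equivalent:
\begin{enumerate}
\item[(1)] $\models Z:\J\phi CD\psi$;
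\item[(2)] $\phi\,z\,(m_1,m_2)\ge(\psi z)^\sharp(\sem C_{m_1},\sem D_{m_2})$ for
  all $z,m_1,m_2$;
\item[(3)] for all $z$, if $(f,g,r)$ is a test of $\psi z$ then
  $(\pre Cf,\pre Dg,r)$ is a test of $\phi z$.
\end{enumerate}
\end{lemma}

\subsection{Deductive system}

Figure~\ref{f:rules} lists the core rules of~\cite{erhl}. As there, \textsc{Seq}
treats $\Skip$ as a syntactic unit of composition, and \textsc{Strassen} may be
used in both directions. A variable is \emph{unmodified} by $C$ if, for every
$m$, it keeps its value on the support of $\sem C_m$.

\begin{figure}[tp]
\small
\textbf{Two-sided rules}
\begin{gather*}
\Rule{Skip}{}{\vdash\J\phi\Skip\Skip\phi}\qquad
\Rule{Asgn}{}{\vdash\J{\phi[x\lt\mapsto e\lt,\,y\rt\mapsto e'\rt]}{x\gets e}{y\gets e'}\phi}\\[2mm]
\Rule{Sample}{\nu(m_1,m_2)\text{ is a coupling of }\sem s_{m_1}\text{ and }\sem{s'}_{m_2}\text{, for all }m_1,m_2}
 {\vdash\J{\E_{(v,w)\sim\nu}\,\phi[x\lt\mapsto v,\,y\rt\mapsto w]}{x\samp s}{y\samp s'}\phi}\\[2mm]
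\Rule{If}{\vdash\J{b\lt\wedge b'\rt\mid\phi}{C_1}{D_1}\psi\qquad
          \vdash\J{\neg b\lt\wedge\neg b'\rt\mid\phi}{C_2}{D_2}\psi}
 {\vdash\J{b\lt\leftrightarrow b'\rt\mid\phi}{\If b{C_1}{C_2}}{\If{b'}{D_1}{D_2}}\psi}\\[2mm]
\Rule{While}{\vdash\J{b\lt\wedge b'\rt\mid\phi}CD{b\lt\leftrightarrow b'\rt\mid\phi}}
 {\vdash\J{b\lt\leftrightarrow b'\rt\mid\phi}{\While bC}{\While{b'}D}{\neg b\lt\wedge\neg b'\rt\mid\phi}}\\[2mm]
\Rule{Seq}{\vdash\J\phi{C_1}{D_1}\xi\qquad\vdash\J\xi{C_2}{D_2}\psi}
 {\vdash\J\phi{C_1;C_2}{D_1;D_2}\psi}
\end{gather*}
\textbf{One-sided rules}
\begin{gather*}
\Rule{Asgn-L}{}{\vdash\J{\phi[x\lt\mapsto e\lt]}{x\gets e}\Skip\phi}\\[2mm]
\Rule{Sample-L}{}{\vdash\J{\E_{v\sim s\lt}\,\phi[x\lt\mapsto v]}{x\samp s}\Skip\phi}\\[2mm]
\Rule{If-L}{\vdash\J{b\lt\mid\phi}{C_1}\Skip\psi\qquad\vdash\J{\neg b\lt\mid\phi}{C_2}\Skip\psi}
 {\vdash\J\phi{\If b{C_1}{C_2}}\Skip\psi}\\[2mm]
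\Rule{While-L}{\vdash\J{b\lt\mid\phi}C\Skip\phi}
 {\vdash\J\phi{\While bC}\Skip{\neg b\lt\mid\phi}}
\end{gather*}
\textbf{Logical rules}
\begin{gather*}
\Rule{Conseq}{\vdash Z':\J{\phi'}CD{\psi'}\qquad
 \begin{array}{l}
  \forall m_1,m_2\in\Mem,\ d_1,d_2\in\Dist(\Mem).\\
  \quad\bigl(\forall z'.\ \phi'z'(m_1,m_2)\ge(\psi'z')^\sharp(d_1,d_2)\bigr)\\
  \quad\Rightarrow\bigl(\forall z.\ \phi\,z\,(m_1,m_2)\ge(\psi z)^\sharp(d_1,d_2)\bigr)
 \end{array}}
 {\vdash Z:\J\phi CD\psi}\\[2mm]
\Rule{Nmod-L}{x\text{ unmodified by }C\qquad
 \vdash (v,z):\J{x\lt=v\mid\phi}CD{\psi[x\lt\mapsto v]}}
 {\vdash z:\J\phi CD\psi}\\[2mm]
\Rule{Strassen}{\vdash(M\subseteq\Mem,\,z):\J{1+\phi}CD{\one_M\lt+\one_{R_z(M)^c}\rt}}
 {\overline{\vdash z:\J\phi CD{\one_{R_z^c}}}}\quad(C,D\text{ AST})
\end{gather*}
\caption{The core rules of \eRHL~\cite{erhl}. Each rule marked \textsc{L} also
has a mirror image.}\label{f:rules}
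\end{figure}

\subsection{Derived rules}

We need only one. Suppose that for each $z\in Z$ there is a $z'\in Z'$ with
$\phi z\ge\phi'z'$ and $\psi'z'\ge\psi z$. Then the side condition of
\textsc{Conseq} holds, since $\psi^\sharp$ is monotone in $\psi$. We call this
instance \textsc{Weaken}.

\subsection{Soundness and completeness}\label{s:main}

\begin{theorem}[Soundness]\label{t:sound}
If $\vdash Z:\J\phi CD\psi$ then $\models Z:\J\phi CD\psi$.
\end{theorem}

\begin{proof}
We show that each rule preserves validity, using whichever form in
Lemma~\ref{l:char} suits it. Mirrored rules are symmetric.

\emph{Axioms.} In \textsc{Sample}, the pre-expectation is the cost of the image
of $\nu(m_1,m_2)$ under the two updates. In \textsc{Skip}, \textsc{Asgn},
\textsc{Asgn-L} and \textsc{Sample-L}, one output is a point mass, and the
pre-expectation is the cost of the unique coupling.

\textsc{If}, \textsc{If-L}. At each input pair, either the pre-expectation is
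$\infty$, or it and the two outputs agree with those of one of the premises.

\textsc{Seq}. Use form (3) twice, together with
$\pre{C_1;C_2}=\pre{C_1}\circ\pre{C_2}$.

\textsc{While}. Let $(f,g,r)$ be a test of the post-expectation, and let
$f_n,g_n$ be the iterates \eqref{e:loop} of the two loops. We claim that
$(f_n,g_n,r)$ is a test of $b\lt\leftrightarrow b'\rt\mid\phi$. This is clear for
$n=0$. For $n+1$, consider a pair of memories. If both guards hold, the required
inequality is form (3) of the premise, applied to $(f_n,g_n,r)$. If both fail,
it is the inequality satisfied by $(f,g,r)$. If they differ, the bound is
$\infty$. Letting $n\to\infty$ gives form (3) of the conclusion.

\textsc{While-L}. The same induction shows that $(f_n,g,r)$ is a test of $\phi$.
The base case is $g\le r$.

\textsc{Conseq}. Use form (2) with $d_1=\sem C_{m_1}$ and $d_2=\sem D_{m_2}$.

\textsc{Nmod-L}. A witness for the premise at $v=m_1(x)$ is a witness for the
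conclusion, because the two post-expectations agree on its support.

\textsc{Strassen}. The outputs $d_1,d_2$ are full, so every $\star$-coupling
gives the upper post-expectation the cost $d_1(M)+d_2(R_z(M)^c)$. By
Proposition~\ref{p:strassen}, the upper judgment is valid if and only if the
lower one is.
\end{proof}

For the converse, write $\pre C^1\psi$ and $\pre C^2\psi$ for $\pre C$ applied
to the first and to the second memory of $\psi$, the other arguments being held
fixed.

\begin{lemma}\label{l:wp}
For all $C$, $D$ and $\psi$,
\[
  \vdash\J{\pre C^1\psi}C\Skip\psi
  \qquad\text{and}\qquad
  \vdash\J{\pre C^1\pre D^2\psi}CD\psi .
\]
\end{lemma}

\begin{proof}
We prove the first claim by induction on $C$, for all $\psi$ at once. The atomic
statements are axioms, and a sequence is handled by \textsc{Seq}. For
$C=\If b{C_1}{C_2}$ we have $(b\lt\mid\pre C^1\psi)\ge\pre{C_1}^1\psi$, and
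likewise for the other branch, so \textsc{Weaken} and \textsc{If-L} apply. For
$C=\While b{C'}$ put $\xi=\pre C^1\psi$. Then
\[
  (b\lt\mid\xi)\ge\pre{C'}^1\xi
  \qquad\text{and}\qquad
  (\neg b\lt\mid\xi)\ge\psi .
\]
The first inequality weakens the induction hypothesis for $C'$ and $\xi$ to the
premise of \textsc{While-L}. The second weakens the conclusion of that rule to
the claim.

The second claim follows from the first and its mirror image, by \textsc{Seq}
applied to $C;\Skip\sim\Skip;D$.
\end{proof}

The only $\star$-coupling of $\sem C_{m_1}$ with the point mass at $m_2$ has
$\psi$-cost $\pre C^1\psi(m_1,m_2)$. So every valid one-sided judgment is
derivable by Lemma~\ref{l:wp} and \textsc{Weaken}, with no termination
assumption. We now reach the main theorem of~\cite{erhl}.

\begin{theorem}\label{t:main}
Let $C,D$ be AST and let $\psi,\xi:Z\to\Mem\to[0,\infty]$. Let $\oplus$ be a
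binary operation on $[0,\infty]$ such that
$\E_\mu(h\oplus h')=\E_\mu h\oplus\E_\mu h'$ for all full distributions $\mu$ and
all $[0,\infty]$-valued $h,h'$. The following are equivalent:
\begin{enumerate}
\item[(1)] $\vdash Z:\J\phi CD{\psi\lt\oplus\xi\rt}$;
\item[(2)] $\models Z:\J\phi CD{\psi\lt\oplus\xi\rt}$;
\item[(3)] $\phi\,z\,(m_1,m_2)\ge
  \E_{\sem C_{m_1}}(\psi z)\oplus\E_{\sem D_{m_2}}(\xi z)$ for all $z,m_1,m_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{t:sound} gives (1)$\Rightarrow$(2). The outputs are full and
$\oplus$ commutes with expectation, so the right-hand side of (3) is the cost of
\emph{every} $\star$-coupling of the outputs. Hence (2)$\Rightarrow$(3). In
particular it is the cost of the product coupling, which is
$\pre C^1\pre D^2(\psi\lt\oplus\xi\rt)$. So (3)$\Rightarrow$(1) follows from
Lemma~\ref{l:wp} and \textsc{Weaken}.
\end{proof}

\section{Applications}\label{s:app}

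\subsection{Completeness w.r.t.\ \pRHL{} judgments}

For relations $P,Q$ on memories, the \pRHL{} judgment $\J PCDQ$ is valid if the
outputs on any $P$-related inputs have a coupling supported in $Q$.

\begin{corollary}\label{c:ind}
Let $C,D$ be AST. Every valid judgment $z:\J\phi CD{\one_{R_z^c}}$ is derivable.
In particular, $\J PCDQ$ is valid in \pRHL{} if and only if
$\vdash\J{\one_{P^c}}CD{\one_{Q^c}}$.
\end{corollary}

\begin{proof}
As seen in the proof of Theorem~\ref{t:sound}, the upper judgment of
\textsc{Strassen} is valid. It is derivable by Theorem~\ref{t:main} with
$\oplus$ equal to $+$, and we apply the rule. For the second claim, note that
$\models\J{\one_{P^c}}CD{\one_{Q^c}}$ asks for a coupling of cost $0$ on $P$ and
asks for nothing elsewhere.
\end{proof}

The characterizations of program equivalence, statistical distance and
differential privacy in~\cite[\S5]{erhl} are deduced there from the statements
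proved above, and we do not repeat them.

\subsection{Arbitrary post-expectations}

\begin{theorem}\label{t:full}
For AST programs $C,D$ and arbitrary assertions $\phi,\psi$, we have
$\models Z:\J\phi CD\psi$ if and only if $\vdash Z:\J\phi CD\psi$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:sound} it suffices to derive a valid judgment. Let $S$ range
over the subsets of $\Mem\times\Mem$, and put
$\kappa\,S\,(m_1,m_2)=\one_S^\sharp(\sem C_{m_1},\sem D_{m_2})$. The judgment
$S:\J\kappa CD{\one_S}$ is valid by Lemma~\ref{l:char}, hence derivable by
Corollary~\ref{c:ind}. We apply \textsc{Conseq} to it.

To check the side condition, fix $z,m_1,m_2$ and sub-distributions $d_1,d_2$
with $\one_S^\sharp(d_1,d_2)\le\kappa\,S\,(m_1,m_2)$ for all $S$. Let $\mu$ be a
witness for the given judgment at $z,m_1,m_2$. For $A,B\subseteq\Mem$, the triple
$(\one_A,\one_B,1)$ is a test of $\one_{A\times B}$. Thus
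\[
  d_1(A)+d_2(B)-1\le\one_{A\times B}^\sharp(d_1,d_2)
  \le\kappa\,(A\times B)\,(m_1,m_2)\le\mu(A\times B).
\]
For a test $(f,g,r)$ of $\psi z$, identity \eqref{e:slice} now gives
\[
  \E_{d_1}f+\E_{d_2}g-r\le\int_0^r\mu(A_t\times B_t)\,dt
  =\E_\mu\bigl(f\lt+g\rt-r\bigr)^+\le\E_\mu(\psi z)\le\phi\,z\,(m_1,m_2).
\]
The equality holds because $(a,b)\in A_t\times B_t$ exactly when
$r-g(b)<t<f(a)$. By Lemma~\ref{l:dual},
$(\psi z)^\sharp(d_1,d_2)\le\phi\,z\,(m_1,m_2)$.
\end{proof}

\section{Extensions of the logic}\label{s:ext}

We add recursive procedures as in~\cite[\S6.1]{erhl}. As there, rule
\textsc{Strassen} is dropped in this setting.

\paragraph{Language and semantics}
Variables are either global or local, so that $m=m^{\rm g}\uplus m^{\rm l}$.
There are finitely many local variables, as is implicit in the completeness
proof of~\cite{erhl}. Let $I$ be the set of pairs of a global memory and a
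value, and let $\hat e(m)=(m^{\rm g},\sem e_m)\in I$. A fixed program declares
finitely many procedures $F$, each with a local parameter $a$, a body $C_F$ and
a return expression $e_F$. One of them is $\id$, with body $\Skip$ and return
expression $a$.

An environment $\eta$ gives each $F$ a map $\eta F:I\to\Dist(I)$. Under $\eta$,
the call $x\gets F(e)$, with $x$ local, draws $(\gamma,v)$ from
$\eta F(\hat e(m))$ and ends in $\gamma\uplus m^{\rm l}[x\mapsto v]$. Fix a
default local memory $l_0$. Let $\eta_0=0$, and let
\begin{equation}\label{e:env}
  \eta_{n+1}F(\gamma,v)=\text{the image under $\hat e_F$ of }
  \sem{C_F}^{\eta_n}_{\gamma\uplus l_0[a\mapsto v]} .
\end{equation}
The semantics of the program is $\eta_\infty=\sup_n\eta_n$. By induction on $C$
and monotone convergence, $\sem C^{\eta_n}_m$ increases to
$\sem C^{\eta_\infty}_m$. So \eqref{e:env} also holds for $n=\infty$.

\paragraph{Procedure rules}
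A judgment $Z:\J\alpha FG\beta$ on procedures has assertions on $I\times I$, and
its validity is defined as before. All rules now carry a context $\Gamma$ of
such judgments. Write $\alpha[e,e']$ for the assertion
$\alpha\,z\,(\hat e(m_1),\hat e'(m_2))$. Let $\mathit{init}$ say that, on both
sides, the local variables other than $a$ have their values from $l_0$. The new
rules are the following, together with the mirror image of \textsc{Call-L}:
\begin{gather*}
\Rule{Call}{(\J\alpha FG\beta)\in\Gamma}
 {\Gamma\vdash\J{\alpha[e,e']}{x\gets F(e)}{y\gets G(e')}{\beta[x,y]}}\\[2mm]
\Rule{Call-L}{(\J\alpha F\id\beta)\in\Gamma}
 {\Gamma\vdash\J{\alpha[e,y]}{x\gets F(e)}\Skip{\beta[x,y]}}\\[2mm]
\Rule{Proc}{\Gamma\vdash\J{\mathit{init}\mid\alpha[a,a]}{C_F}{C_G}{\beta[e_F,e_G]}}
 {\Gamma\vdash\J\alpha FG\beta}\\[2mm]
\Rule{ProcInd}{\Gamma,\Delta\vdash\sigma\ \text{ for all $\sigma$ in the finite set $\Delta$}
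 \qquad\Gamma,\Delta\vdash\J\phi CD\psi}
 {\Gamma\vdash\J\phi CD\psi}
\end{gather*}

\begin{theorem}[Soundness and completeness with procedures]\label{t:proc}
Theorems~\ref{t:sound} and~\ref{t:main} hold for the logic with procedures, with
derivability understood in the empty context.
\end{theorem}

The proof is in Appendix~\ref{a:proc}. It needs no further analysis, because
form (3) of validity is visibly preserved by decreasing the semantics and by
increasing limits.

\section{Related work}\label{s:related}

\paragraph{Witness-free liftings}
The idea of proving a relational logic sound with pairs of test functions is not
ours. Sato~\cite{sato} does this for a logic of differential privacy, and proves
the composition law by feeding expectations back in as tests. His lifting rests
on the codensity construction~\cite{codensity}, and his notion of approximate
coupling is also used in Approxis~\cite{approxis}. Barthe et al.~\cite{star}
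relate it to liftings with witnesses through Strassen's theorem. These works
lift Boolean relations with an error parameter. Our tests do the same job for
$[0,\infty]$-valued assertions and $\star$-couplings.

\paragraph{Duality in optimal transport}
Lemma~\ref{l:dual} is a discrete case of Kantorovich
duality~\cite{kellerer}, normalized at the point $\star$. Obtaining a coupling
from the Hahn--Banach theorem is a classical method~\cite{strassen}; see
Edwards~\cite{edwards} for such a proof of the duality theorem. A duality for
partial couplings of finite-dimensional quantum states appears in~\cite{qotl},
along with a dual form of validity for quantum channels.

\paragraph{Expectation-based program logics}
Weakest pre-expectations go back to Kozen~\cite{kozen} and to McIver and
Morgan~\cite{mm}. Lemma~\ref{l:wp} is the usual completeness argument for them,
and is stated in~\cite[\S4.4]{erhl}. For recursion we follow~\cite{erhl} in
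using approximated environments and Gorelick's most general
specifications~\cite{gorelick}.

\section{Conclusion}\label{s:conclusion}

All the coupling theory needed for the main theorem of \eRHL{} fits into one
duality lemma, after which each rule is checked in a few lines. The same lemma
answers the completeness question of~\cite{erhl} for AST programs of the core
language. We have not treated the adversary rules, nor completeness of
two-sided judgments on programs that may diverge.

\appendix
\section{Proof of soundness and completeness with procedures}\label{a:proc}

\paragraph{Soundness}
Lemma~\ref{l:char} holds in every environment, for statements and for
procedures. Since tests are non-negative, form (3) shows two things. A judgment
valid in $\eta_n$ is valid in $\eta_j$ for all $j\le n$. A judgment valid in all
$\eta_n$ is valid in $\eta_\infty$. It therefore suffices to prove the following,
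by induction on the derivation and for all $n$ at once.
\begin{quote}
Suppose $\Gamma\vdash\sigma$ and $\Gamma$ is valid in $\eta_n$. Then $\sigma$ is
valid in $\eta_n$ if it relates statements, and in $\eta_{n+1}$ if it relates
procedures.
\end{quote}
The core rules are checked as in Theorem~\ref{t:sound}; a variable unmodified
under $\eta_\infty$ is also unmodified under $\eta_n$.

For \textsc{Call}, map a witness for the assumption through the two memory
updates, leaving $\star$ fixed. This preserves the cost. \textsc{Call-L} is the
same for $n\ge1$, where $\id$ denotes the identity and the right output is
$m_2$. For $n=0$ the left output is $0$, so every $\star$-coupling has cost $0$.
For \textsc{Proc}, take a witness for the premise at the two initial memories and
map it through $\hat e_F$ and $\hat e_G$. By \eqref{e:env}, the result is a
witness in $\eta_{n+1}$.

For \textsc{ProcInd}, the context $\Gamma$ is valid in $\eta_j$ for all $j\le n$,
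and $\Delta$ is valid in $\eta_0=0$. If $\Delta$ is valid in $\eta_j$ with $j<n$,
the induction hypothesis makes it valid in $\eta_{j+1}$. So $\Delta$ is valid in
$\eta_n$, and the last premise gives the conclusion.

\paragraph{Completeness}
The proof of Theorem~\ref{t:main} uses only soundness and Lemma~\ref{l:wp}, so it
remains to extend that lemma. Let $\Delta$ contain, for each $F$, the judgment
\[
  h:\J{\E_{i\sim\eta_\infty F(i_1)}\,h(i,i_2)}F\id{h(i_1,i_2)}
\]
and its mirror image, where $h$ ranges over all maps $I\times I\to[0,\infty]$.
We repeat the induction of Lemma~\ref{l:wp} in the context $\Delta$.

The only new case is $C=(x\gets F(e))$. Apply the \textsc{Nmod} rules to the left
local variables other than $x$ and to all right local variables, recording their
values in logical variables $l_1$ and $l_2$. For any variable $y$, the
post-expectation becomes $h[x,y]$, where
\[
  h\bigl((\gamma_1,v),(\gamma_2,w)\bigr)
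  =\psi\,z\,\bigl(\gamma_1\uplus l_1[x\mapsto v],\ \gamma_2\uplus l_2\bigr).
\]
Where the new guards hold, the pre-expectation equals
$\E_{i\sim\eta_\infty F(\hat e(m_1))}\,h(i,\hat y(m_2))$, and elsewhere it is
$\infty$. So the goal follows from \textsc{Call-L} and \textsc{Weaken}, with this
$h$ chosen for $(z,l_1,l_2)$.

In particular,
$\Delta\vdash h:\J{\pre{C_F}^1(h[e_F,a])}{C_F}\Skip{h[e_F,a]}$. Where
$\mathit{init}$ holds, \eqref{e:env} with $n=\infty$ identifies this
pre-expectation with $\E_{i\sim\eta_\infty F(\hat a(m_1))}\,h(i,\hat a(m_2))$.
Hence \textsc{Weaken} and \textsc{Proc} derive the judgment for $F$ in the context
$\Delta$, and its mirror image is derived in the same way. Finally,
\textsc{ProcInd} discharges $\Delta$. \qed

\end{document}
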